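\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{enumitem,array,tabularx,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
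\newcommand{\bS}{\mathbf S}
\newcommand{\bR}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sJ}{\mathscr J}
\newcommand{\rF}{\mathfrak F}
\newcommand{\tp}{\tilde p}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\osc}{osc}

\title[RSDEs with correlated drivers]{Rough stochastic differential equations with correlated drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve rough stochastic differential equations (short: RSDEs) whose rough driver is random and may depend in any way on the past of the stochastic noise. The theories of Friz, Hocquet and L\^e (2021), Allan and Pieper (2026) and Dause, Friz and Pieper (2026) require a deterministic rough path. We show that it is enough for it to be \emph{predictable}. For any $p>2$, any predictable $p$-rough path and any c\`adl\`ag semimartingale, the RSDE has a unique solution if the It\^o coefficient is bounded and Lipschitz and the rough vector fields are in $\Lip^\gamma$, $\gamma>p$. No moments are assumed, and the covariation of the two drivers need not exist. We then prove a common extension of the limit theorems for It\^o and for rough equations: solutions converge in law if the drivers do, the semimartingales are uniformly tight and the rough paths have tight $p$-variation. The proofs rest on a pathwise bound for the joint lift of the drivers by countably many It\^o integrals with bounded integrands.
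\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{rough stochastic differential equation} (RSDE)
\begin{equation}\label{eq:RSDE}
\mathrm dY_t=\sigma_t(Y_-)\dd N_t+f(Y_t)\dd\bX_t;\qquad Y_0=\xi,
\end{equation}
couples an It\^o integral against a semimartingale $N$ with an integral against a $p$-rough path $\bX$ in the sense of Lyons \cite{Lyo98}. (A drift is included by taking time as a component of $N$.) Friz, Hocquet and L\^e \cite{FHL21} showed that neither term needs more regularity than it needs alone: $\sigma$ may be Lipschitz and $f$ of class $\Lip^\gamma$ with $\gamma>p$. Allan and Pieper \cite{AP26} allowed jumps, and Dause, Friz and Pieper \cite{DFP26} constructed solutions in the pathwise class of rough semimartingales of Friz and Zorin-Kranich \cite{FZK23}. In these results $\bX$ is deterministic. Conditioning then covers a random $\bX$ that is independent of $N$.

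Independence fails in many natural situations. In rough volatility models the fractional driver is built from the Brownian motion that drives the price. In limit theorems the martingale term and the rough term often come from the same source of randomness. Even a deterministic $\bX$ becomes correlated with $N$ once it is stopped or sampled at stopping times. As \cite[Remark C.9]{DFP26} points out, both existing methods are then obstructed. Stochastic sewing takes the increments of $\bX$ out of conditional expectations, and the joint lift of \cite{FZK23} uses a bracket $[X,N]$. If $N=B$ is a Brownian motion and
\begin{equation}\label{eq:fbm}
X_t=\int_0^t(t-s)^{H-1/2}\dd B_s,\qquad H<\tfrac12,
\end{equation}
then this bracket is infinite \cite[Example 1.2]{FZK23}. This leads to the following question:

\medskip
\begin{center}
\textbf{Is \eqref{eq:RSDE} well posed at the regularity of It\^o and Lyons\\ when $\bX$ and $N$ are arbitrarily correlated?}
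\end{center}
\medskip

The answer is yes, for every $p>2$ and every semimartingale. The only condition on $\bX$ is the one that It\^o's theory puts on an integrand, namely that it be predictable (Theorem~\ref{thm:main}). This covers deterministic c\`adl\`ag and continuous adapted rough paths. It also covers every adapted c\`adl\`ag rough path through its left-continuous version, which means that $N$ acts first at a common jump. If the two jumps act simultaneously, a merely adapted driver can have no solution (Example~\ref{ex:optional}).

The class of predictable rough paths is closed under stopping and under sampling at stopping times, and this gives a limit theorem (Theorem~\ref{thm:limit}). Suppose that $(\bX^n,N^n)$ converges in law in the Skorokhod topology, that $(N^n)$ satisfies the UT condition and that the $p$-variations of $\bX^n$ are tight. Then the solutions converge in law. Apart from adaptedness and joint convergence, there is no condition on the interaction of the two drivers.

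As in \cite{DFP26}, we start from the additive-noise equation
\begin{equation}\label{eq:additive}
\mathrm dY^M_t=\mathrm dM_t+f(Y^M_t)\dd\bX_t;\qquad Y^M_0=\xi,
\end{equation}
and look for a fixed point $M=\int\sigma(Y^M_-)\dd N$. The moment estimate on which that paper relies is replaced by the almost sure inequality
\begin{equation}\label{eq:intro-key}
\sup_{t\le T}|Y^M_t-Y^{\bar M}_t|\le C_K\,\Lambda_T(M-\bar M),\qquad
\Lambda_T(M)=\sum_{j\in\Z}2^{-\eps|j|}\Big\|\int_0^\cdot h^j\dd M\Big\|_{q;[0,T]} .
\end{equation}
Here $\|\cdot\|_q$ is the $q$-variation for some $q>2$, the integrands $h^j$ are predictable, uniformly bounded and depend only on $\bX$, and $K$ bounds $\|\bX\|_{p;[0,T]}$, $\Lambda_T(M)$ and $\Lambda_T(\bar M)$.

\subsection{Outline:}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:fund} constructs the joint lift of a predictable rough path and a semimartingale and proves \eqref{eq:intro-key}. Section~\ref{sec:wp} proves well-posedness, for bounded coefficients and for semi-linear equations, and identifies the solution in the cases known before. Section~\ref{sec:limit} contains the stability and limit theorems. Appendix~\ref{app:det} proves the deterministic estimates that we use. Table~\ref{tab:results} lists the main results.

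\subsection{Main methods:}
\subsubsection{The joint lift:}
The lift is given by the variation-of-constants formula
$\bZ_t=(1+\int_0^t\bX_r\dd M_r\,\bX_r^{-1})\bX_t$ in a truncated tensor algebra. It involves $\bX$ only as an It\^o integrand, so no bracket is needed. To estimate an increment $\bZ_{s,t}$ we compare $\bX$ with a predictable step process at the single scale $2^{-j}$ that matches its oscillation on $[s,t]$. The rescaled error of this comparison gives the integrand $h^j$.

\subsubsection{Fixed point and limits:}
By L\'epingle's inequality, $\Lambda$ obeys the same $L^2$-bounds as a running supremum, whatever the dependence between $\bX$ and $N$. After stopping, \eqref{eq:intro-key} therefore fits into a Gr\"onwall argument in the intrinsic time of $N$. The constants do not depend on the probability space. This gives uniform convergence of a splitting scheme, and the limit theorem follows from the continuity of that scheme.

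\subsection{Comparison with the literature}
\subsubsection{RSDEs:}
The results of \cite{FHL21,AP26,DFP26} for Lipschitz $\sigma$ concern deterministic $\bX$ with $p<3$, and martingales whose bracket or conditional increments obey deterministic bounds. We remove these three restrictions. In other respects those works go further: they allow time-dependent controlled vector fields and give mixed-moment bounds, which we do not consider. The reduction to \eqref{eq:additive} is due to \cite{DFP26}. The flow transformation of \cite{CDFO13} needs more derivatives of $f$ and an invertible flow. For mixed equations in the Young regime $p<2$ see \cite{GN08,FS17}.

\subsubsection{Joint lifts:}
Cross integrals were defined through integration by parts in \cite{DOR15}, and estimated in $p$-variation for c\`adl\`ag martingales in \cite{FZK23}. The closest work on correlated drivers is that of Bonesini, Ferrucci, Gasteratos and Jacquier \cite{BFGJ24}; see also \cite{FT24}. They lift a Brownian motion jointly with an adapted geometric H\"older rough path having all moments, and approximate the lift in the fractional case by lead-lag paths in the spirit of \cite{FlHL16}. They solve \eqref{eq:RSDE} as a rough differential equation, so that $\sigma$ must have the regularity of a rough vector field, and they suggest the extension to general martingales. Our lift extends the part of theirs that is linear in the martingale, which is the only part we need. Stopping at dyadic scales is a standard tool for variation estimates and is central in \cite{FZK23}. The pathwise bound of Theorem~\ref{thm:lift} appears to be new.

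\subsubsection{Limit theorems:}
For $f=0$, Theorem~\ref{thm:limit} is the stability theorem for It\^o equations of S\l omi\'nski \cite{Slo89} and Kurtz--Protter \cite{KP91} (see also \cite{JMP89}), in the case of bounded Lipschitz coefficients. For $\sigma=0$ it is the limit theorem for c\`adl\`ag rough equations \cite{FZ18}. Rough path lifts of uniformly tight semimartingales were studied in \cite{CL05,CF19,FZ18}, where the resulting limit theorems require rough path regularity of all coefficients. Our stopping argument follows M\'etivier--Pellaumail \cite{MP80}, the randomised discretisation is taken from \cite{KP91}, and the appendix follows Davie \cite{Dav08}.

\begin{table}[ht]
\caption{Summary of results. In each row $p>2$ is arbitrary and the drivers may be correlated.}\label{tab:results}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{.27\textwidth}|>{\raggedright\arraybackslash}p{.17\textwidth}|>{\raggedright\arraybackslash}X@{}}
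\hline
\textbf{Coefficients}&\textbf{Rough driver}&\textbf{Result}\\ \hline
$f\in\Lip^\gamma$; $\sigma$ bounded and functional Lipschitz&Predictable&Well-posedness and stability; Theorems~\ref{thm:main} and~\ref{thm:stab}\\ \hline
$f$ linear; $\sigma$ functional Lipschitz&Predictable&Well-posedness; Corollary~\ref{cor:linear}\\ \hline
$f\in\Lip^\gamma$; $\sigma$ a bounded Lipschitz function&Adapted c\`adl\`ag&Splitting scheme and convergence in law; Proposition~\ref{prop:split} and Theorem~\ref{thm:limit}\\ \hline
\end{tabularx}
\end{table}

\section{Notations \& conventions}\label{sec:notation}

\subsection{General notations:}
For $\beta\in(k,k+1]$, the class $\Lip^\beta$ consists of the bounded functions with $k$ bounded derivatives, the last of which is $(\beta-k)$-H\"older. We fix $2<p<\gamma$ and auxiliary exponents with
\begin{equation}\label{eq:exponents}
\max\{1,\tfrac{p-1}2\}<\kappa<\kappa+\eps<\tfrac p2,\qquad q\coloneqq\frac p{\kappa+\eps}>2 .
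\end{equation}
In particular $\eps<1/2$ and $2\kappa+1>p$. Lowering $\gamma$, we may assume that $(p,\gamma]$ contains no element of $\N_0+\kappa\N_0$. We fix $\tp\in(p,\gamma)$. Constants $c$ depend only on these exponents, the dimensions, $f$ and the constant $L$ of Assumption~\ref{ass:sigma}. Further dependence is shown as in $C_K$.

\subsection{Words and groups:}
Let $\cA$ be a finite alphabet whose letters have integer weights $1\le|a|\le p$. We add \emph{noise letters} $\mathsf e_1,\dots,\mathsf e_d$ of weight $\kappa$ and identify their span with $\R^d$. The weight $|w|$ of a word is the sum of the weights of its letters. Let $\cW$ be the set of words of weight at most $p$ with at most one noise letter, and $\cW_1\subset\cW$ the set of those with exactly one. The span of $\cW$ is an algebra under concatenation, with words outside $\cW$ set to zero. Its unit is the empty word $\emptyset$, and $g^w$ denotes the coefficient of $w$ in $g$.

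Let $\mathfrak g\subset\hat{\mathfrak g}$ be the Lie algebras generated by $\cA$ and by all letters, and let $G=\exp\mathfrak g\subset\hat G=\exp\hat{\mathfrak g}$. Every $g\in\hat G$ satisfies the shuffle relations \cite[Chapter 3]{Reu93}
\begin{equation}\label{eq:shuffle}
g^{u_1}\cdots g^{u_i}=\sum_u\langle u_1\sh\cdots\sh u_i,u\rangle\,g^u\qquad\text{if }u_1\cdots u_i\in\cW .
\end{equation}
Put $\mathfrak v=\hat{\mathfrak g}\cap\operatorname{span}\cW_1$. The product of two elements of $\mathfrak v$ vanishes, so $1+\mathfrak v=\exp\mathfrak v\subset\hat G$. For $x\in G$ we have the linear map
\[
\Ad_x:\R^d\to\mathfrak v,\qquad \Ad_xm=xmx^{-1}.
\]
The dilation $\mathsf D_\lambda w=\lambda^{|w|}w$ is an algebra automorphism. We set $\|g\|=\max_{w\ne\emptyset}|g^w|^{1/|w|}$. By homogeneity, $\|gh\|\le c(\|g\|+\|h\|)$ and $\|g^{-1}\|\le c\|g\|$.

\subsection{Vector fields:}
Except in Corollary~\ref{cor:linear}, the following is in force.

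\begin{assumption}\label{ass:f}
For each $a\in\cA$ we have $f_a\in\Lip^{\gamma+1-|a|}(\R^d;\R^d)$.
\end{assumption}

For letters of weight one this is the usual condition $f\in\Lip^\gamma$. Let $f_{\mathsf e_i}$ be the $i$-th unit vector, $f_\emptyset(y)=y$, and $f_{aw}=Df_w\,f_a$ for any letter $a$. By induction, $f_w\in\Lip^{\gamma+1-|w|}$ for $w\in\cW\setminus\{\emptyset\}$. Note that $f_{u\mathsf e_i}=0$ if $u\ne\emptyset$. The \emph{Euler map} of $g\in\hat G$ is
\[
E_g(y)=\sum_{w\in\cW}g^wf_w(y).
\]
Thus $E_{1+m}(y)=y+m$ for $m\in\R^d$.

\subsection{Paths:}
For a two-parameter function $A$ on a totally ordered set, let
$\|A\|_{r;[s,t]}=\sup(\sum_i|A_{t_i,t_{i+1}}|^r)^{1/r}$, the supremum being over finite increasing sequences in $[s,t]$. For a vector-valued path $x$ we apply this to $\delta x_{s,t}=x_t-x_s$. For a $\hat G$-valued path $z$ we put $z_{s,t}=z_s^{-1}z_t$ and apply it to $\|z_{s,t}\|$. Further,
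\[
\Osc(z;[s,t])=\sup_{s\le u\le v\le t}\|z_{u,v}\|,\qquad
\varrho_{r;[s,t]}(z,\bar z)=\sum_{w\ne\emptyset}\|z^w-\bar z^w\|_{r/|w|;[s,t]},
\]
where $z^w$ is the function $(s,t)\mapsto z^w_{s,t}$. We use the interpolation inequality
\begin{equation}\label{eq:interp}
\|A\|_{r'}^{r'}\le\|A\|_r^r\,\sup|A|^{r'-r},\qquad r<r'.
\end{equation}
A path is \emph{regulated} if it has left and right limits everywhere. Paths of finite $p$-variation are regulated. To keep apart the jumps that happen at one instant we use the time set
\[
\T=\{0,0+\}\cup\{t-,t^\circ,t,t+:t>0\},\qquad s+<t-<t^\circ<t<t+\quad\text{for }s<t .
\]
A regulated path extends to $t\pm$ by its one-sided limits. We set $x_{t^\circ}=x_t$ for $G$-valued paths and $x_{t^\circ}=x_{t-}$ for paths of semimartingales. This does not change their variation norms.

\subsection{Stochastic processes:}
Filtered probability spaces $(\Omega,\rF,(\rF_t)_{t\ge0},\P)$ satisfy the usual hypotheses. Semimartingales are c\`adl\`ag and start at $0$. We write $H\bullet N$ for the It\^o integral and u.c.p.\ for uniform convergence on compacts in probability. Two classical facts are used.
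\begin{itemize}
\item \emph{Locality} \cite[Chapter IV]{Pro05}: if $H$ is predictable and locally bounded, and $H=0$ on $(0,\rho)$ for a stopping time $\rho$, then $H\bullet N=0$ on $[0,\rho)$.
\item \emph{L\'epingle's inequality} \cite{Lep76}: since $q>2$, every $L^2$-bounded martingale satisfies $\E\|M\|^2_{q;[0,\infty)}\le c\,\E|M_\infty|^2$.
\end{itemize}

\section{Fundamentals of rough stochastic analysis with predictable drivers}\label{sec:fund}

\subsection{Predictable rough paths}

\begin{definition}
A \emph{predictable $p$-rough path} is a predictable $G$-valued process $\bX$ with $\bX_0=1$ and $\|\bX\|_{p;[0,T]}<\infty$ almost surely for every $T$.
\end{definition}

Such a process is locally bounded. Indeed, $\bX_-$ is adapted and left-continuous, and the running sum of those $|\bX_t-\bX_{t-}|$ that exceed $1$ is c\`adl\`ag and predictable. The process $t\mapsto\|\bX\|_{p;[0,t)}$ is left-continuous, and adapted by the measurable projection theorem, so it is predictable.

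\begin{example}\label{ex:rp}
If all letters have weight one, we obtain weakly geometric rough paths. The weights allow us to include the non-geometric rough paths $(X,\X)$, $p<3$, of \cite{FZ18,FZK23,DFP26}. Put $[\bX]=(\delta X)^{\otimes2}-2\operatorname{Sym}\X$. Use $\X+\frac12[\bX]$ as second level, and add letters $(ij)$ of weight two with components $[\bX]^{ij}$ and vector fields $f_{(ij)}=-\frac12Df_jf_i$. Then
\[
E_{\bX_{s,t}}(y)=y+f_i(y)\,\delta X^i_{s,t}+(Df_jf_i)(y)\,\X^{ij}_{s,t},
\]
with summation over repeated indices. By \cite{BC19}, branched rough paths of any order can also be written as geometric rough paths over a weighted alphabet.
\end{example}

\subsection{Clocks of semimartingales}
By removing its large jumps, we can write any semimartingale as $N=N^{\mathrm m}+N^{\mathrm v}$, where $N^{\mathrm m}$ is a locally square-integrable martingale and $N^{\mathrm v}$ has finite variation.

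\begin{definition}
For such a decomposition, let $\langle N^{\mathrm m}\rangle$ be the trace of the predictable bracket and $|N^{\mathrm v}|$ the total variation process. We call $V=\langle N^{\mathrm m}\rangle+|N^{\mathrm v}|$ a \emph{clock} of $N$, and put $\tau_u=\inf\{t:V_t\ge u\}$. A sequence $(N^n)$ of semimartingales, each on its own space, is \emph{UT} if it has clocks such that $(V^n_T)_n$ is tight for every $T$.
\end{definition}

This is equivalent to the usual uniform tightness condition \cite[Theorem VI.6.15]{JS03}. The next lemma is a $q$-variation version of the inequality of \cite{MP80}. We set $H_\infty=0$.

\begin{lemma}\label{lem:clock}
For bounded predictable $H$ and $u>0$,
\[
\E\|H\bullet N\|^2_{q;[0,\tau_u)}\le c(1+u)\,\E\int_0^\infty|H_t|^2\dd(V_t\wedge u)=c(1+u)\int_0^u\E|H_{\tau_v}|^2\dd v .
\]
\end{lemma}

\begin{proof}
The equality is the time-change formula for Stieltjes integrals. The set $P=\{\langle N^{\mathrm m}\rangle+|N^{\mathrm v}|_-<u\}$ is predictable, and $[0,\tau_u)\subset P\subset[0,\tau_u]$. If $\tau_u\in P$, then $\Delta\langle N^{\mathrm m}\rangle_{\tau_u}<u-V_{\tau_u-}$. Hence $\1_P\dd\langle N^{\mathrm m}\rangle\le\mathrm d(V\wedge u)$. Locality, L\'epingle's inequality and the It\^o isometry give
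\[
\E\|H\bullet N^{\mathrm m}\|^2_{q;[0,\tau_u)}\le\E\|(\1_PH)\bullet N^{\mathrm m}\|^2_{q;[0,\infty)}\le c\,\E\int|H|^2\dd(V\wedge u).
\]
By Cauchy--Schwarz, $\|H\bullet N^{\mathrm v}\|^2_{1;[0,\tau_u)}\le u\int|H|^2\dd(V\wedge u)$.
\end{proof}

\subsection{Joint semimartingale lifts}
Let $\bX$ be a predictable $p$-rough path and $M$ an $\R^d$-valued semimartingale.

\begin{definition}
Put $I=\Ad_{\bX}\bullet M$. The \emph{joint lift} $\bZ=\sJ(\bX;M)$ is the $\hat G$-valued process $\bZ_t=(1+I_t)\bX_t$, $t\in\T$.
\end{definition}

Since products in $\mathfrak v$ vanish, we have
\begin{equation}\label{eq:increment}
\bZ_{s,t}=\bX_{s,t}+\bX_s^{-1}(I_t-I_s)\bX_t,\qquad s\le t\text{ in }\T .
\end{equation}
So $\bZ^w$ is linear in $M$ for $w\in\cW_1$, and $\bZ^w=\bX^w$ otherwise. At a single instant,
\begin{equation}\label{eq:three}
\bZ_{t-,t^\circ}=\bX_{t-,t},\qquad\bZ_{t^\circ,t}=1+\Delta M_t,\qquad\bZ_{t,t+}=\bX_{t,t+}.
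\end{equation}

We now define the integrands in \eqref{eq:intro-key}. For $j\in\Z$ let
\[
t^j_0=0,\qquad t^j_{k+1}=\inf\{t>t^j_k:\|\bX_{t^j_k+,t}\|>2^{-j}\}.
\]
These are stopping times. As $\bX$ is regulated, they increase strictly while finite and tend to infinity. Set $\bS^j_0=1$, and for $t\in(t^j_k,t^j_{k+1}]$ set
\begin{equation}\label{eq:step}
\bS^j_t=\begin{cases}\bX_{t^j_k+}&\text{if }\|\bX_{t^j_k+,t}\|\le2^{-j},\\ \bX_t&\text{otherwise.}\end{cases}
\end{equation}
The second case can occur only at $t=t^j_{k+1}$. The process $\bS^j$ is predictable, being a Borel function of $\bX$ and of a left-continuous adapted process. Hence $\bR^j=\mathsf D_{2^j}((\bS^j)^{-1}\bX)$ is predictable, and $\|\bR^j\|\le1$. Define
\begin{equation}\label{eq:Lambda}
Q^j=\Ad_{\bR^j}\bullet M,\qquad\Lambda_T(M)=\sum_{j\in\Z}2^{-\eps|j|}\|Q^j\|_{q;[0,T]} .
\end{equation}
Then $\Lambda_T$ is a random seminorm. The $\R^d$-component of $Q^j$ is $M$, so $\|M\|_{q;[0,T]}\le\Lambda_T(M)$. The process $\Lambda_{t-}=\sup_{s<t}\Lambda_s$, with $\Lambda_{0-}=0$, is predictable.

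Since $|\Ad_{\bR^j}|\le c$, Lemma~\ref{lem:clock} and Minkowski's inequality give, for bounded predictable $H$,
\begin{equation}\label{eq:Lambda-L2}
\E\,\Lambda_{\tau_u-}(H\bullet N)^2\le c(1+u)\int_0^u\E|H_{\tau_v}|^2\dd v .
\end{equation}
In particular, if $|H|\le b$, then
\begin{equation}\label{eq:Lambda-tail}
\P\big(\Lambda_T(H\bullet N)>K\big)\le\P(V_T\ge u)+c(1+u)u\,b^2K^{-2}.
\end{equation}
These bounds do not depend on $\bX$. Taking $N=M$ shows that $\Lambda_T(M)<\infty$ almost surely.

\begin{theorem}\label{thm:lift}
Almost surely, for all $T$ and $K$ with $\|\bX\|_{p;[0,T]}\le K$ and all $w\in\cW_1$,
\[
\|\bZ^w\|_{p/|w|;[0,T]}\le C_K\,\Lambda_T(M),
\]
where the variation is taken over $\T$. In particular $\|\bZ\|_{p;[0,T]}\le C_K$ if also $\Lambda_T(M)\le K$.
\end{theorem}

\begin{proof}
If $w$ is a noise letter, then $\bZ^w$ is a component of $\delta M$, and the claim follows from $p/\kappa>q$. So let $|w|\ge\kappa+1$.

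\emph{Step 1: an identity on each step.} For a real interval $J$, write $I(J)$ and $Q^j(J)$ for the integrals over $J$. Thus $I(\{r\})=\Delta I_r$ and $I((a,b))=I_{b-}-I_a$. Call $J$ a \emph{$j$-piece} if it is a singleton or a bounded open subinterval of some $(t^j_k,t^j_{k+1})$. On a $j$-piece, $\bS^j$ has a constant value $\bS_J$. Almost surely, for all $j$ and all $j$-pieces,
\begin{equation}\label{eq:piece}
I(J)=2^{j\kappa}\,\bS_J\,\mathsf D_{2^{-j}}\big(Q^j(J)\big)\,\bS_J^{-1}.
\end{equation}
Indeed, the integrands satisfy $\Ad_{\bX}m=2^{j\kappa}\bS^j\mathsf D_{2^{-j}}(\Ad_{\bR^j}m)(\bS^j)^{-1}$. For singletons, \eqref{eq:piece} is then the formula for the jumps of an It\^o integral. On $(t^j_k,t^j_{k+1})$ it follows from locality, because the $\rF_{t^j_k}$-measurable factor $\bX_{t^j_k+}$ can be taken out of an integral starting at $t^j_k$.

\emph{Step 2: one increment.} Let $s<t$ in $\T\cap[0,T]$ lie over the real times $s'\le t'$. Put $o=\Osc(\bX;[s,t])\le K$, and take any $j$ with $o\le2^{-j}$. If $t^j_k\in(s',t')$, then $\|\bX_{t^j_k+,r}\|\le o$ for $r\in(t^j_k,t')$, so $t^j_{k+1}\ge t'$. Thus $(s',t')$ contains at most one $t^j_k$.

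The increment $I_t-I_s$ is the integral over $\{r:s\le r^\circ<r\le t\}$. This set is therefore a disjoint union of at most five nonempty $j$-pieces $J$. For $r\in J$, each of $\bX_{s,r}$, $\bX_{r,t}$ and $\bS_J^{-1}\bX_r$ has norm at most $2^{-j}$. Hence
\[
a_J=\mathsf D_{2^j}(\bX_s^{-1}\bS_J),\qquad b_J=\mathsf D_{2^j}(\bS_J^{-1}\bX_t)
\]
have norm at most $c$. By \eqref{eq:increment} and \eqref{eq:piece}, $\mathsf D_{2^j}(\bZ_{s,t}-\bX_{s,t})=2^{j\kappa}\sum_Ja_JQ^j(J)b_J$. It follows that
\begin{equation}\label{eq:one-scale}
|\bZ^w_{s,t}|\le c\,2^{-j(|w|-\kappa)}\|Q^j\|_{q;[s,t]}\le c\,2^{-j(|w|-\kappa)}\,2^{\eps|j|}\,\varpi(s,t)^{1/q},
\end{equation}
where $\varpi(s,t)=\sum_i2^{-\eps q|i|}\|Q^i\|^q_{q;[s,t]}$. The function $\varpi$ is superadditive, and $\varpi(0,T)\le\Lambda_T(M)^q$.

\emph{Step 3: summation.} If $o=0$, let $j\to\infty$ in \eqref{eq:one-scale} to get $\bZ^w_{s,t}=0$. Otherwise choose $j$ with $2^{-j-1}<o\le2^{-j}$, so that $2^{|j|}\le(1+2K^2)/o$. In both cases
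\[
|\bZ^w_{s,t}|^{p/|w|}\le C_K\big(\|\bX\|^p_{p;[s,t]}\big)^{1-\vartheta}\varpi(s,t)^{\vartheta},\qquad\vartheta=\frac{\kappa+\eps}{|w|}\in(0,1).
\]
Now sum over a partition and apply H\"older's inequality.
\end{proof}

\subsection{On additive-noise equations}
Solutions are defined by a local expansion, as in \cite{Dav08}.

\begin{definition}\label{def:additive}
Fix a realisation of $\bZ=\sJ(\bX;M)$. A regulated path $Y$ with $Y_0=\xi$ \emph{solves \eqref{eq:additive} on $[0,T]$} if the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item For $0<t\le T$ and for $0\le t<T$ respectively,
\begin{equation}\label{eq:jumps}
Y_t=E_{\bX_{t-,t}}(Y_{t-})+\Delta M_t,\qquad Y_{t+}=E_{\bX_{t,t+}}(Y_t).
\end{equation}
\item Along refinements of the partition $\cP$ of $[0,T]$,
\[
e(\cP)\coloneqq\sum_{[s,t]\in\cP}\big|Y_{t-}-E_{\bZ_{s+,t-}}(Y_{s+})\big|\longrightarrow0 .
\]
\end{enumerate}
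It \emph{solves \eqref{eq:additive}} if it does so on every $[0,T]$.
\end{definition}

For $p<3$ and $\bX=(X,\X)$ as in Example~\ref{ex:rp}, the expansion reads
\begin{equation}\label{eq:level2}
\begin{aligned}
E_{\bZ_{s,t}}(y)={}&y+\delta M_{s,t}+f_i(y)\,\delta X^i_{s,t}+(Df_jf_i)(y)\,\X^{ij}_{s,t}\\
&+Df_i(y)\Big(\delta X^i_{s,t}\,\delta M_{s,t}-\int_{(s,t]}\delta X^i_{s,r}\dd M_r\Big).
\end{aligned}
\end{equation}

For a partition $\cP$, let $\hat\cP$ be the finite set of points of $\T\cap[0,T]$ that lie over its points. Define $y^\cP$ on $\hat\cP$ by $y^\cP_0=\xi$ and $y^\cP_t=E_{\bZ_{s,t}}(y^\cP_s)$ for consecutive $s,t$. Put $\osc(\cP)=\max_{[s,t]\in\cP}\Osc(\bZ;[s+,t-])$. Since $\bX$ and $I$ are regulated, $\osc(\cP)$ decreases to $0$ along refinements. The following statement is deterministic and is proved in Appendix~\ref{app:det}.

\begin{proposition}\label{prop:det}
Let $\bZ$ and $\bar\bZ$ be realisations of joint lifts whose $p$-variations on $[0,T]$ are at most $K$. For each initial value, \eqref{eq:additive} has exactly one solution on $[0,T]$. These solutions are consistent as $T$ varies, and
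\begin{equation}\label{eq:det-lip}
\sup_{t\le T}|Y_t-\bar Y_t|\le C_K\big(|\xi-\bar\xi|+\varrho_{\tp;[0,T]}(\bZ,\bar\bZ)\big).
\end{equation}
If $\osc(\cP)$ is small enough, depending on $K$, then
\begin{equation}\label{eq:det-rate}
e(\cP)+|Y_T-y^\cP_T|\le C_K\osc(\cP)^{\tp-p}.
\end{equation}
\end{proposition}

\begin{theorem}\label{thm:additive}
For $\rF_0$-measurable $\xi$, equation \eqref{eq:additive} has almost surely a unique solution $Y^M=\cY(\xi,\bX,M)$, and this solution is adapted. For two semimartingales $M,\bar M$, almost surely for all $T$ and $K$,
\begin{equation}\label{eq:key}
\sup_{t\le T}|Y^M_t-Y^{\bar M}_t|\le C_K\,\Lambda_T(M-\bar M)\qquad\text{if }\ \|\bX\|_{p;[0,T]}\vee\Lambda_T(M)\vee\Lambda_T(\bar M)\le K .
\end{equation}
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Theorem~\ref{thm:lift} and Proposition~\ref{prop:det}. By \eqref{eq:increment}, the increments of the two lifts differ only in the components $w\in\cW_1$, where the difference is $\sJ(\bX;M-\bar M)^w$. As $\varrho_{\tp}\le\varrho_p$, Theorem~\ref{thm:lift} and \eqref{eq:det-lip} give \eqref{eq:key}.

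For adaptedness, fix $T$ and let $\cP_n$ consist of the stopping times $t_0=0$,
\begin{equation}\label{eq:greedy}
t_{k+1}=T\wedge(t_k+1/n)\wedge\inf\{t>t_k:|(\bX,I)_t-(\bX,I)_{t_k+}|>1/n\}.
\end{equation}
Then $y^{\cP_n}_T$ is $\rF_T$-measurable and $\osc(\cP_n)\to0$. By \eqref{eq:det-rate}, $y^{\cP_n}_T\to Y^M_T$.
\end{proof}

\section{Well-posedness of RSDEs with correlated drivers}\label{sec:wp}

Let $N$ be an $\R^m$-valued semimartingale. We use the convention $Y_{0-}=Y_0$.

\begin{assumption}\label{ass:sigma}
The coefficient $\sigma$ maps adapted, left-continuous, regulated $\R^d$-valued processes to predictable $\R^{d\times m}$-valued processes. For some constant $L$ and all such $W,\bar W$, almost surely for all $t$,
\[
|\sigma_t(W)|\le L,\qquad|\sigma_t(W)-\sigma_t(\bar W)|\le L\sup_{s\le t}|W_s-\bar W_s| .
\]
\end{assumption}

The main example is $\sigma_t(Y_-)=\sigma(t,\omega,Y_{t-})$ for a predictable, bounded, Lipschitz field.

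\begin{definition}\label{def:solution}
An adapted regulated process $Y$ \emph{solves \eqref{eq:RSDE}} if almost surely it solves \eqref{eq:additive} with $M=\sigma(Y_-)\bullet N$.
\end{definition}

If $\bX$ is c\`adl\`ag, so is $Y$, and \eqref{eq:jumps} is the forward jump rule of \cite{FZ18,AP26,DFP26}.

\subsection{Well-posedness via fixed points of integrands}

\begin{lemma}\label{lem:gronwall}
Let $F$ be bounded and predictable, $\rho$ a stopping time, and $a,\eta\ge0$ constants such that
\begin{equation}\label{eq:gron-hyp}
|F_t|\le a\,\Lambda_{t-}(F\bullet N)+\eta
\end{equation}
for $0<t<\rho$. Then $\E\,\Lambda_{(\rho\wedge\tau_u)-}(F\bullet N)^2\le C_{a,u}\,\eta^2$ for every $u$.
\end{lemma}

\begin{proof}
The set $P$ on which \eqref{eq:gron-hyp} holds is predictable. Put $\tilde F=F\1_{P\cap[0,\rho]}$. By locality, $\Lambda_{t-}(\tilde F\bullet N)=\Lambda_{t-}(F\bullet N)$ for $t\le\rho$. So $\tilde F$ satisfies \eqref{eq:gron-hyp} for all $t$. By \eqref{eq:Lambda-L2}, the function $g(v)=\E\,\Lambda_{\tau_v-}(\tilde F\bullet N)^2$ is bounded on $[0,u]$ and satisfies $g(v)\le c(1+u)\int_0^v(a^2g(v')+\eta^2)\dd v'$ there. Gr\"onwall's lemma gives the claim.
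\end{proof}

\begin{theorem}\label{thm:main}
Let $2<p<\gamma$ and let Assumptions~\ref{ass:f} and~\ref{ass:sigma} hold. For every predictable $p$-rough path $\bX$, every semimartingale $N$ and every $\rF_0$-measurable $\xi$, the RSDE \eqref{eq:RSDE} has a solution on $[0,\infty)$, which is unique up to indistinguishability.
\end{theorem}

\begin{proof}
For bounded predictable $H$ put
\[
Y[H]=\cY(\xi,\bX,H\bullet N),\qquad\Phi(H)=\sigma(Y[H]_-),\qquad\Theta_t(H)=\|\bX\|_{p;[0,t)}+\Lambda_{t-}(H\bullet N).
\]
The solutions of \eqref{eq:RSDE} are the processes $Y[H]$ with $H=\Phi(H)$. The process $\Theta(H)$ is finite, increasing, left-continuous and adapted. By \eqref{eq:key},
\begin{equation}\label{eq:Phi}
|\Phi(H)_t-\Phi(\bar H)_t|\le C_K\,\Lambda_{t-}((H-\bar H)\bullet N)\qquad\text{if }\Theta_t(H)\vee\Theta_t(\bar H)\le K .
\end{equation}

\emph{Step 1: local uniqueness.} Suppose that $H=\Phi(H)$ and $\bar H=\Phi(\bar H)$ on $(0,\rho)$ for a stopping time $\rho$. Apply Lemma~\ref{lem:gronwall} to $F=H-\bar H$, with $\eta=0$ and the stopping time $\rho\wedge\inf\{t:\Theta_t(H)\vee\Theta_t(\bar H)>K\}$. Letting $K,u\to\infty$ gives $\Lambda_{\rho-}(F\bullet N)=0$. Hence $Y[H]=Y[\bar H]$ on $[0,\rho)$ and $\Phi(H)=\Phi(\bar H)$ on $[0,\rho]$. With $\rho=\infty$ this proves uniqueness.

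\emph{Step 2: a truncated equation.} For $K\in\N$ let $\chi(x)=1\wedge(K+1-x)^+$ and $\Psi(H)=\chi(\Theta(H))\Phi(H)$. This is predictable and bounded by $L$. We claim that, for all $t$,
\begin{equation}\label{eq:Psi}
|\Psi(H)_t-\Psi(\bar H)_t|\le C_K\,\Lambda_{t-}((H-\bar H)\bullet N).
\end{equation}
As $\Lambda_{t-}$ is a seminorm, the two cut-off factors differ by at most $\Lambda_{t-}((H-\bar H)\bullet N)$. This proves \eqref{eq:Psi} if one of them vanishes. If neither does, we also use \eqref{eq:Phi} with $K+1$.

By \eqref{eq:Psi} and \eqref{eq:Lambda-L2}, for $v\le u$,
\begin{equation}\label{eq:picard}
\E|\Psi(H)_{\tau_v}-\Psi(\bar H)_{\tau_v}|^2\le C_{K,u}\int_0^v\E|H_{\tau_{v'}}-\bar H_{\tau_{v'}}|^2\dd v' .
\end{equation}
The iterates $H^{(0)}=0$, $H^{(n+1)}=\Psi(H^{(n)})$ thus satisfy $\E|H^{(n+1)}_{\tau_v}-H^{(n)}_{\tau_v}|^2\le L^2(C_{K,u}v)^n/n!$. So there is a predictable $H^{(\infty)}$, bounded by $L$, to which they converge in $L^2(\P\otimes\mathrm d(V\wedge u))$ for every $u$. By \eqref{eq:picard}, $H^K\coloneqq\Psi(H^{(\infty)})$ equals $H^{(\infty)}$ almost everywhere for these measures. By Lemma~\ref{lem:clock}, $H^K\bullet N=H^{(\infty)}\bullet N$. Since $\Psi(H)$ depends only on $H\bullet N$, we get $H^K=\Psi(H^K)$ up to indistinguishability.

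\emph{Step 3: removing the truncation.} Let $\rho_K=\inf\{t:\Theta_t(H^K)>K\}$. By left-continuity, $H^K=\Phi(H^K)$ on $[0,\rho_K]$. By Step~1, $H^K=H^{K'}$ on $[0,\rho_K\wedge\rho_{K'}]$. Since $|H^K|\le L$ for all $K$, \eqref{eq:Lambda-tail} gives
\[
\P(\rho_K\le T)\le\P(\Theta_{T+1}(H^K)>K)\longrightarrow0\qquad(K\to\infty).
\]
Hence there is a predictable $H$ with $H=H^K$ on $[0,\rho_K]$ for every $K$. By locality and \eqref{eq:Phi}, $\Phi(H)=\Phi(H^K)=H$ on each $[0,\rho_K]$. So $Y[H]$ is a solution.
\end{proof}

\subsection{On semi-linear RSDEs}

\begin{corollary}\label{cor:linear}
Theorem~\ref{thm:main} remains true if the $f_a$ are linear and the bound $|\sigma(W)|\le L$ in Assumption~\ref{ass:sigma} is required only for $W=0$.
\end{corollary}

\begin{proof}
Let $\chi$ be smooth, compactly supported and equal to $1$ on the ball of radius $2$. Put $f^R_a=\chi(\cdot/R)f_a$. Let $\sigma^R$ be $\sigma$ composed with the projection onto the ball of radius $R$. Let $Y^R$ be the solution for $(f^R,\sigma^R)$, and $\rho_R=\inf\{t:|Y^R_t|>R\}$. As long as a path stays in the ball of radius $R$, the original equation and the truncated equations with $R'\ge R$ impose the same conditions on it. By Step~1 above, the $Y^R$ are therefore consistent on $[0,\rho_R)$, and any solution equals $Y^R$ until it leaves that ball. This proves uniqueness. For existence it remains to show that $\P(\rho_R\le T)\to0$.

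We claim that, for linear $f$, any solution of \eqref{eq:additive} on $[0,T]$ satisfies
\begin{equation}\label{eq:linear}
\sup_{t\le T}|Y_t|\le C_K\big(|\xi|+\Lambda_T(M)\big)\qquad\text{if }\|\bX\|_{p;[0,T]}\le K .
\end{equation}
The field $f_w$ is constant for $w\in\cW_1$ and linear otherwise. So $\lambda Y$ solves the equation with data $(\lambda\xi,\lambda M)$, for every $\lambda>0$. Let $\tilde Y$ solve the equation with these data and fields $f^1$. Compare it with the zero solution for the data $(0,0)$. By \eqref{eq:det-lip} and Theorem~\ref{thm:lift}, there is $C_K\ge1$ such that $\sup|\tilde Y|\le1$ whenever $C_K\lambda(|\xi|+\Lambda_T(M))\le1$. In that case $\tilde Y$ solves the linear equation. Uniqueness for $f^R$, with $R$ large, gives $\tilde Y=\lambda Y$, and \eqref{eq:linear} follows.

By \eqref{eq:linear}, $F=\sigma^R(Y^R_-)$ satisfies \eqref{eq:gron-hyp} before $\rho_R\wedge\inf\{t:|\xi|+\|\bX\|_{p;[0,t)}>K\}$, with $a$ and $\eta$ independent of $R$. Lemma~\ref{lem:gronwall} and \eqref{eq:linear} show that $S_R=\sup\{|Y^R_t|:t<\rho_R,\ t\le T\}$ is tight in $R$, where $\sup\emptyset=0$. For words $w$ over $\cA$ we have $|f^R_w(y)|\le c|y|$ uniformly in $R$. So on $\{\rho_R\le T\}$ the rule \eqref{eq:jumps} gives
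\[
R\le|Y^R_{\rho_R}|\vee|Y^R_{\rho_R+}|\le\Xi\,(1+|\xi|+S_R),
\]
where $\Xi$ is a finite random variable depending only on $\bX$, $N$ and $T$. Hence $\P(\rho_R\le T)\to0$.
\end{proof}

\subsection{Consistency \& the role of predictability}

\begin{proposition}\label{prop:consistent}
Let $Y$ be the solution given by Theorem~\ref{thm:main}.
\begin{enumerate}
\item Let $p<3$, let $\bX=(X,\X)$ be deterministic and c\`adl\`ag, $f\in\Lip^3$, and $N$ a square-integrable martingale. Then $Y$ is the $L^0$-solution in the sense of \cite{DFP26}.
\item Let $\bX$ be the signature of a continuous adapted process $X$ of finite variation. Then $Y$ is the solution of the It\^o equation $\mathrm dY=\sigma(Y_-)\dd N+f_a(Y)\dd X^a$.
\item Let $p<3$ and let $\bX$ be the It\^o lift of a continuous semimartingale $X$. Then $Y$ solves the It\^o equation
\[
\mathrm dY=\sigma(Y_-)\dd N+f_i(Y_-)\dd X^i+Df_i(Y_-)\,\sigma(Y_-)\dd[N,X^i].
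\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For deterministic $X$ we have $[M,X^i]=\Delta X^i\bullet M$. So the last bracket in \eqref{eq:level2} is the cross integral $\Pi(M;X)_{s,t}$ of \cite{FZK23,DFP26}. Thus \eqref{eq:level2} is the local expansion, and \eqref{eq:jumps} the jump rule, of the rough differential equation \eqref{eq:additive} driven by their joint lift. Its solution \cite{FZ18} satisfies Definition~\ref{def:additive}, and so equals $Y^M$. By \cite[Theorem 4.8]{DFP26} it is the unique $L^0$-solution of \eqref{eq:additive}. Both notions of solution of \eqref{eq:RSDE} therefore say that $Y=Y^M$ for $M=\sigma(Y_-)\bullet N$.

(2) Let $\tilde Y$ be the It\^o solution and $\bZ=\sJ(\bX;M)$ with $M=\sigma(\tilde Y_-)\bullet N$. The product rule gives $\mathrm d\bZ=\bZ\dd X+\bX\dd M$. A word of length at least two with $f_w\neq0$ has the form $w=ua$ with $a\in\cA$, and then $\bZ^w_{s,t}=\int_s^t\bZ^u_{s,r}\dd X^a_r$. So, for $\osc(\cP)\le1$, the quantity $e(\cP)$ of $\tilde Y$ is at most
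\[
c\,\|X\|_{1;[0,T]}\Big(\osc(\cP)+\max_{[s,t]\in\cP}\ \sup_{s\le r<t}|\delta\tilde Y_{s,r}|\Big).
\]
This tends to $0$ along refinements. As \eqref{eq:jumps} is clear, $\tilde Y=Y$.

(3) Let $M=\sigma(Y_-)\bullet N$ and sum \eqref{eq:level2}, with $y=Y_s$, along the partitions \eqref{eq:greedy}. As $X$ is continuous, passing from $t-$ to $t$ adds $\Delta M_t$ both to $Y$ and to the expansion. By \eqref{eq:det-rate} the total error tends to $0$. The sums containing $\X$ or $\int\delta X\dd M$ are It\^o integrals whose integrands tend to $0$ uniformly, so they vanish in probability. The other sums converge to $M_T$, $\int_0^Tf_i(Y_-)\dd X^i$ and $\int_0^TDf_i(Y_-)\dd[M,X^i]$; see \cite[Chapter II]{Pro05}.
\end{proof}

The bracket term in (3) has a bounded Lipschitz coefficient. So it can be cancelled by adding the components $[N,X^i]$ to $N$, and the ordinary It\^o equation is also of the form \eqref{eq:RSDE}. Corollary~\ref{cor:canonical} below shows that this term is forced by continuity in $\bX$.

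\begin{example}\label{ex:optional}
Predictability cannot be weakened to adaptedness. Let $(\epsilon_k)$ be independent symmetric signs, let $0<t_k<s_k<t_{k+1}$ increase to $1$, and let $1/p<\beta<1/2$. Put
\[
N=\sum_kk^{\beta-1}\epsilon_k\1_{[t_k,\infty)},\qquad X=\sum_kk^{-\beta}\epsilon_k\1_{[t_k,s_k)} .
\]
Then $N$ is an $L^2$-bounded martingale, and $X$ is c\`adl\`ag, adapted to the filtration of $N$ and of finite $p$-variation. Take one letter $a$, $\bX=\exp(Xa)$, $\xi=0$, $\sigma=(1,0)^\top$ and $f_a(y)=(0,\arctan y^1)^\top$. On compact subsets of $[0,1)$ both drivers are step processes, and \eqref{eq:jumps} forces $Y^1=N$ and
\[
Y^2_{s_n}=-\sum_{k\le n}k^{-\beta}\,|\arctan N_{t_k}-\arctan N_{t_k-}|\le-\frac1{1+\sup N^2}\sum_{k\le n}\frac1k\longrightarrow-\infty .
\]
So no regulated solution exists on $[0,1]$. For the predictable driver $\bX_-$, Theorem~\ref{thm:main} applies.
\end{example}

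\section{On limit theorems for RSDEs}\label{sec:limit}

In this section, objects with index $n$ may be defined on a filtered space that depends on $n$.

\subsection{Stability}
We compare exact solutions with processes that solve the equation only approximately.

\begin{theorem}\label{thm:stab}
For each $n$ let $\bX^n,\bar\bX^n$ be predictable $p$-rough paths, $N^n,\bar N^n$ semimartingales, and $\xi^n,\bar\xi^n$ initial values. Let $\sigma^n$ satisfy Assumption~\ref{ass:sigma} with a common $L$, and let $\bar H^n$ be predictable with $|\bar H^n|\le L$. Let $Y^n$ solve \eqref{eq:RSDE} with data $(\xi^n,\sigma^n,N^n,\bX^n)$, and put $\bar Y^n=\cY(\bar\xi^n,\bar\bX^n,\bar H^n\bullet\bar N^n)$. Assume that
\begin{enumerate}[label=(\roman*)]
\item $(N^n)$ and $(\bar N^n)$ are UT, and $\|\bX^n\|_{p;[0,T]}+\|\bar\bX^n\|_{p;[0,T]}$ is tight for every $T$;
\item $\xi^n-\bar\xi^n$, $\bX^n-\bar\bX^n$ and $\bar H^n-\sigma^n(\bar Y^n_-)$ tend to $0$ in u.c.p.;
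\item $N^n-\bar N^n\to0$ in the \'Emery sense, that is, $F^n\bullet(N^n-\bar N^n)\to0$ in u.c.p.\ for every uniformly bounded sequence of predictable $F^n$.
\end{enumerate}
Then $Y^n-\bar Y^n\to0$ in u.c.p.
\end{theorem}

\begin{proof}
We omit the index $n$ and put $\tilde Y=\cY(\xi,\bX,\bar H\bullet N)$.

\emph{Step 1: $\bar Y-\tilde Y\to0$.} Let $\bar\bZ=\sJ(\bar\bX;\bar H\bullet\bar N)$ and $\tilde\bZ=\sJ(\bX;\bar H\bullet N)$. By (i), \eqref{eq:Lambda-tail} and Theorem~\ref{thm:lift}, their $p$-variations on $[0,T]$ are tight. The integrals defining them satisfy
\[
\bar I-\tilde I=\big((\Ad_{\bar\bX}-\Ad_{\bX})\bar H\big)\bullet\bar N+(\Ad_{\bX}\bar H)\bullet(\bar N-N).
\]
The first integrand tends to $0$ in u.c.p., and the second has a tight supremum on $[0,T]$. By locality we may truncate them, at a small and at a large level respectively. The first integral then tends to $0$ by Lemma~\ref{lem:clock}, and the second by (iii). Hence $\sup_{s\le t\le T}|\bar\bZ_{s,t}-\tilde\bZ_{s,t}|\to0$ in probability. By \eqref{eq:interp}, $\varrho_{\tp;[0,T]}(\bar\bZ,\tilde\bZ)\to0$ in probability, and \eqref{eq:det-lip} gives the claim. It follows from (ii) that $\bar H-\sigma(\tilde Y_-)\to0$ in u.c.p.

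\emph{Step 2: $Y-\tilde Y\to0$.} Let $H=\sigma(Y_-)$ and $F=H-\bar H$. With $\Theta$ as in the proof of Theorem~\ref{thm:main}, put
\[
\rho=\inf\big\{t:|\bar H_t-\sigma_t(\tilde Y_-)|>\eta\ \text{ or }\ \Theta_t(H)\vee\Theta_t(\bar H)>K\big\}.
\]
By \eqref{eq:Phi}, $|F_t|\le C_K\Lambda_{t-}(F\bullet N)+\eta$ for $t<\rho$. Lemma~\ref{lem:gronwall} and \eqref{eq:key} give, for $\alpha>0$,
\[
\P\Big(\sup_{t\le T}|Y_t-\tilde Y_t|>\alpha\Big)\le\P(\rho\le T)+\P(V_T\ge u)+C_{K,u}\,\eta^2\alpha^{-2}.
\]
By Step~1, (i) and \eqref{eq:Lambda-tail}, $\limsup_n\P(\rho\le T)$ tends to $0$ as $K\to\infty$, uniformly in $\eta>0$. Let $n\to\infty$, then $\eta\to0$, then $K,u\to\infty$.
\end{proof}

\begin{corollary}\label{cor:canonical}
Fix $\xi$, $\sigma$ and $N$, and let $Y$ be the solution driven by $\bX$. If predictable rough paths $\bX^n$ converge to $\bX$ in u.c.p., with tight $p$-variations on compacts, then the solutions $Y^n$ converge to $Y$ in u.c.p. In particular:
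\begin{enumerate}
\item If the $\bX^n$ are signatures of continuous adapted processes of finite variation, then $Y$ is the limit of the solutions of the corresponding It\^o equations.
\item The map $\bX\mapsto Y$ is the only extension, continuous in this sense, of the solution map for predictable step drivers. It does not depend on the exponents \eqref{eq:exponents}.
\end{enumerate}
\end{corollary}

\begin{proof}
The convergence is a special case of Theorem~\ref{thm:stab}, and (1) follows from Proposition~\ref{prop:consistent}(2). For (2), the step processes $\bS^j$ of \eqref{eq:step} converge locally uniformly to $\bX$ as $j\to\infty$, and $\|\bS^j\|_{p;[0,T]}\le\|\bX\|_{p;[0,T]}$. For a step driver, Definition~\ref{def:solution} says that $\mathrm dY=\sigma(Y_-)\dd N$ between the steps and that \eqref{eq:jumps} holds at them. Neither condition involves \eqref{eq:exponents}.
\end{proof}

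\subsection{Adapted c\`adl\`ag drivers \& a splitting scheme}
From now on $\sigma:\R^d\to\R^{d\times m}$ is a function that is bounded by $L$ and $L$-Lipschitz. An \emph{adapted c\`adl\`ag $p$-rough path} is an adapted c\`adl\`ag $G$-valued process with $\bX_0=1$ and locally finite $p$-variation.

\begin{definition}
For such $\bX$, let $Y$ solve \eqref{eq:RSDE} with the predictable driver $\bX_-$. The c\`adl\`ag process $U_t=Y_{t+}$ is the \emph{split solution} for the data $(\xi,\bX,N)$.
\end{definition}

By \eqref{eq:jumps}, $U_t=E_{\bX_{t-,t}}(U_{t-}+\sigma(U_{t-})\Delta N_t)$. This is the forward jump rule whenever $\bX$ and $N$ do not jump together.

Let $\pi=(t_k)$ be stopping times that start at $0$, increase strictly while finite, and tend to infinity. For a process $z$ put $z^\pi=z_{t_k}$ on $[t_k,t_{k+1})$. The \emph{splitting scheme} $U[\pi]$ equals $u_k$ on $[t_k,t_{k+1})$, where
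\begin{equation}\label{eq:scheme}
u_0=\xi,\qquad u_{k+1}=E_{\bX_{t_k,t_{k+1}}}\big(u_k+\sigma(u_k)\,\delta N_{t_k,t_{k+1}}\big).
\end{equation}
It uses no cross integrals of the drivers.

\begin{proposition}\label{prop:split}
Let $U^n$ be the split solution for $(\xi^n,\bX^n,N^n)$. Assume that $(N^n)$ is UT and that $\|\bX^n\|_{p;[0,T]}$ is tight for every $T$. If $(\bX^n,N^n)-(\bX^n,N^n)^{\pi_n}\to0$ in u.c.p., then $U^n-U^n[\pi_n]\to0$ in u.c.p.
\end{proposition}

\begin{proof}
We omit $n$. Let $\bar H_0=\sigma(\xi)$ and $\bar H=\sigma(u_k)$ on $(t_k,t_{k+1}]$, and put $\bar Y=\cY(\xi,\bX^\pi_-,\bar H\bullet N)$. Definition~\ref{def:additive} gives
\[
\bar Y_t=u_k+\sigma(u_k)\,\delta N_{t_k,t}\quad\text{for }t\in(t_k,t_{k+1}],\qquad\bar Y_{t_k+}=u_k .
\]
Hence $|\bar H-\sigma(\bar Y_-)|\le L^2|N_--N^\pi_-|$ and $|\bar Y_+-U[\pi]|\le L|N-N^\pi|$. Sampling does not increase $p$-variation. So Theorem~\ref{thm:stab} applies to the drivers $\bX_-$ and $\bX^\pi_-$, with $\bar N=N$, and gives $U-\bar Y_+\to0$ in u.c.p.
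\end{proof}

\begin{example}
Let $X$ be given by \eqref{eq:fbm} with any $H\in(0,\frac12)$, and let $\bX=\exp(Xa)$. For bounded Lipschitz $\sigma$ and $f\in\Lip^\gamma$ with $\gamma>1/H$, the equation $\mathrm dY=\sigma(Y)\dd B+f(Y)\dd\bX$ has a unique solution, although $[X,B]$ is infinite. This solution is the limit of \eqref{eq:scheme} along any partitions with vanishing mesh. It is also the limit, as $h\to0$, of the It\^o equations in which $X_t$ is replaced by $h^{-1}\int_{(t-h)^+}^tX_s\dd s$. Neither limit needs renormalisation.
\end{example}

\subsection{Convergence in law}

\begin{theorem}\label{thm:limit}
Let Assumption~\ref{ass:f} hold and let $\sigma$ be bounded and Lipschitz. For each $n$ let $\bX^n$ be an adapted c\`adl\`ag $p$-rough path, $N^n$ a semimartingale and $\xi^n$ an initial value, and let $U^n$ be the split solution. Assume that
\begin{enumerate}[label=(\roman*)]
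\item $(\xi^n,(\bX^n,N^n))$ converges in law to $(\xi,(\bX,N))$, where the pair of paths carries the Skorokhod $J_1$ topology;
\item $(N^n)$ is UT;
\item $\|\bX^n\|_{p;[0,T]}$ is tight for every $T$.
\end{enumerate}
Then, in the augmented filtration generated by $(\xi,\bX,N)$, the process $N$ is a semimartingale and $\bX$ is an adapted c\`adl\`ag $p$-rough path. If $U$ is the split solution for these data, then $(\bX^n,N^n,U^n)$ converges in law to $(\bX,N,U)$ in the $J_1$ topology.
\end{theorem}

\begin{proof}
\emph{Step 1: the limit.} A limit in law of UT semimartingales, taken jointly with adapted c\`adl\`ag processes, is a semimartingale in the filtration generated by all the limits \cite[Theorem VI.6.22]{JS03}. The group $G$ is closed and $x\mapsto\|x\|_{p;[0,T)}$ is lower semicontinuous for $J_1$. So (iii) shows that $\bX$ is a $p$-rough path.

\emph{Step 2: uniform discretisation.} Following \cite[Section 6]{KP91}, we add to each initial $\sigma$-field an independent sequence $\theta=(\theta_k)$ of independent variables, uniform on $[\frac12,1]$. This changes neither clocks nor solutions. For $\eta>0$ and a c\`adl\`ag path $z$, define the partition $\pi_\eta(z)$ by
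\[
t_0=0,\qquad t_{k+1}=\inf\{t>t_k:|z_t-z_{t_k}|>\eta\theta_k\}.
\]
Then $|z-z^{\pi_\eta(z)}|\le\eta$. Let $U^{n,\eta}$ and $U^\eta$ be the schemes \eqref{eq:scheme} along $\pi_\eta(\bX^n,N^n)$ and $\pi_\eta(\bX,N)$. Proposition~\ref{prop:split} applies along any sequence $(n_i,\eta_i)$ with $\eta_i\to0$. Hence, for all $T$ and $\alpha>0$,
\[
\lim_{\eta\to0}\ \sup_n\ \P\Big(\sup_{t\le T}|U^n_t-U^{n,\eta}_t|>\alpha\Big)=0,
\]
and likewise $U^\eta\to U$ in u.c.p. By \cite[Theorem 3.2]{Bil99}, it suffices to prove that $(\bX^n,N^n,U^{n,\eta})$ converges in law to $(\bX,N,U^\eta)$ for fixed $\eta$.

\emph{Step 3: continuity of the scheme.} By Skorokhod's representation theorem and Fubini's theorem, it suffices to consider deterministic data with $\xi^n\to\xi$ and $z^n\to z$ in $J_1$, and to prove joint $J_1$ convergence of data and schemes for almost every $\theta$. The construction commutes with time changes, so we may assume that $z^n\to z$ locally uniformly. Let $(t^n_k)$ and $(t_k)$ be the partitions. We claim that, for almost every $\theta$ and every $k$,
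\begin{equation}\label{eq:times}
t^n_k\to t_k\text{ in }[0,\infty],\qquad\text{and }t^n_k=t_k\text{ for large $n$ if $z$ jumps at }t_k .
\end{equation}

Suppose that this holds for $k$ and that $t_k<\infty$. Then $z^n_{t^n_k}\to z_{t_k}$. Put $\phi(t)=\sup_{t_k\le s\le t}|z_s-z_{t_k}|$, with $\phi=0$ before $t_k$, and define $\phi^n$ in the same way. Then $\phi^n\to\phi$ locally uniformly, and $t_{k+1}=\inf\{t:\phi(t)>\eta\theta_k\}$. Consider the values that $\phi$ takes on intervals of constancy, together with the values $\phi(t-)$ and $\phi(t)$ at jump times of $z$. They form a countable set that depends only on $\theta_0,\dots,\theta_{k-1}$, so $\eta\theta_k$ avoids it almost surely. In that case $\phi<\eta\theta_k$ before $t_{k+1}$ and $\phi>\eta\theta_k$ after it. If $z$ jumps at $t_{k+1}$, then moreover $\phi(t_{k+1}-)<\eta\theta_k<\phi(t_{k+1})$. This gives \eqref{eq:times} for $k+1$.

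By \eqref{eq:scheme}, the values $u^n_k$ now converge to $u_k$ whenever $t_k<\infty$. On a compact interval, choose time changes $\lambda_n$ with $\lambda_n(t_k)=t^n_k$ that equal the identity outside shrinking neighbourhoods of those $t_k$ at which $z$ is continuous. This is possible by \eqref{eq:times}. After composition with $\lambda_n$, both $z^n$ and its scheme converge uniformly, which is the required convergence.
\end{proof}

\begin{remark}
For step drivers, Theorem~\ref{thm:limit} is a diffusion approximation theorem. Consider
\[
v_k=u_k+\sigma(u_k)\,\nu^n_k,\qquad u_{k+1}=v_k+f(v_k)\,\zeta^n_k ,
\]
with $\sigma$ bounded Lipschitz, $f\in\Lip^\gamma$ and $p<3$. Let $(\nu^n_k)$ be martingale differences whose partial sums are UT, and let $(\zeta^n_k)$ be any array adapted to the same filtration. By Example~\ref{ex:rp}, this is \eqref{eq:scheme} for the rough path formed by the partial sums and iterated sums of $\zeta^n$. If that rough path has tight $p$-variation and converges in law jointly with the partial sums of $\nu^n$, then the recursion converges. The mixed sums $\sum_k\nu^n_k\otimes\zeta^n_k$ are allowed to diverge.
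\end{remark}

\appendix
\section{Some aspects of regulated rough path theory}\label{app:det}

We prove Proposition~\ref{prop:det} by Davie's method \cite{Dav08}. For related results see \cite[Chapter 10]{FV10}, \cite{Gyu16} for weighted alphabets, and \cite{FZ18} for jumps. We give the proof because we need weights, two-sided jumps and the condition $\gamma>p$ together.

\subsection{Composition of Euler maps}

\begin{lemma}\label{lem:compose}
Let $0<\lambda\le1$ and $\varrho\ge0$. Let $g,h,\bar g,\bar h\in\hat G$ have norm at most $\lambda$, with $|g^w-\bar g^w|\vee|h^w-\bar h^w|\le\varrho\lambda^{|w|}$ for all $w$. Then $\Gamma(g,h,y)=E_h(E_g(y))-E_{gh}(y)$ satisfies
\[
|\Gamma(g,h,y)|\le c\lambda^\gamma,\qquad|\Gamma(g,h,y)-\Gamma(\bar g,\bar h,\bar y)|\le c\lambda^\gamma(\varrho+|y-\bar y|).
\]
\end{lemma}

\begin{proof}
Say that a function of $(g,h,y)$ has \emph{order} $\beta$ if it satisfies these two bounds with $\beta$ in place of $\gamma$. Orders add under multiplication. The coordinates $g^w,h^w$ have order $|w|$, and bounded Lipschitz functions of $y$ have order $0$. So $\zeta=E_g(y)-y$ has order $1$. We have
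\[
\Gamma=\sum_{v\ne\emptyset}h^vT_v,\qquad T_v=f_v(y+\zeta)-\sum_{u:\,uv\in\cW}g^uf_{uv}(y).
\]
It suffices to show that $T_v$ has order $\beta=\gamma-|v|$. If $v$ is a single noise letter, then $T_v=0$. Otherwise $v$ contains a letter of $\cA$. Since $2\kappa+1>p$, the condition $uv\in\cW$ is then equivalent to $|u|+|v|\le p$. By the choice of $\gamma$, this is equivalent to $|u|<\beta$, and $\beta$ is not an integer.

Let $k=\lfloor\beta\rfloor$ and write
\[
f_v(y+\zeta)=\sum_{i=0}^k\frac1{i!}D^if_v(y)\,\zeta^{\otimes i}+\mathcal R(y,\zeta).
\]
Since $f_v\in\Lip^{\beta+1}$, Taylor's formula gives $|\mathcal R|\le c|\zeta|^{k+1}$, $|\partial_y\mathcal R|\le c|\zeta|^\beta$ and $|\partial_\zeta\mathcal R|\le c|\zeta|^k$. So $\mathcal R$ has order $\beta$. The sum expands into $f_v(y)$ and the terms
\[
\frac1{i!}\,g^{u_1}\cdots g^{u_i}\,D^if_v(y)\big(f_{u_1}(y),\dots,f_{u_i}(y)\big),\qquad1\le i\le k,\quad u_1,\dots,u_i\ne\emptyset .
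\]
Such a term has order $|u_1|+\dots+|u_i|$, so we need only consider those with total weight less than $\beta$. For them $u_1\cdots u_i\in\cW$, so \eqref{eq:shuffle} applies, and the restriction $i\le k$ is automatic. For $0<|u|<\beta$ we have
\[
f_{uv}=\sum_{i\ge1}\frac1{i!}\sum_{u_1,\dots,u_i\ne\emptyset}\langle u_1\sh\cdots\sh u_i,u\rangle\,D^if_v(f_{u_1},\dots,f_{u_i}).
\]
This follows by induction on the length of $u$: differentiating along $f_a$ either creates a new argument $f_a$ or replaces some $f_{u_l}$ by $f_{au_l}$. Hence $f_v(y)$ and the terms of total weight less than $\beta$ add up to $\sum_{|u|<\beta}g^uf_{uv}(y)$, and they cancel in $T_v$.
\end{proof}

\subsection{Discrete orbits}
An \emph{orbit} of a finite sequence $z_0,\dots,z_n$ in $\hat G$ is a sequence with $y_{k+1}=E_{z_{k,k+1}}(y_k)$.

\begin{lemma}\label{lem:orbit}
There is $\lambda_0\in(0,1]$ such that orbits $y$ of $z$ and $\bar y$ of $\bar z$ satisfy:
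\begin{enumerate}[label=(\alph*)]
\item $|y_l-E_{z_{k,l}}(y_k)|\le c\|z\|^\gamma_{\tp;[k,l]}$ if $\|z\|_{\tp;[k,l]}\le\lambda_0$;
\item $\max_k|y_k-\bar y_k|\le C_K(|y_0-\bar y_0|+\varrho_{\tp;[0,n]}(z,\bar z))$ if $\|z\|_{\tp;[0,n]}\vee\|\bar z\|_{\tp;[0,n]}\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varrho=\varrho_{\tp;[0,n]}(z,\bar z)$, $\vartheta=\gamma/\tp>1$ and
\[
\omega(k,l)=\|z\|^{\tp}_{\tp;[k,l]}+\|\bar z\|^{\tp}_{\tp;[k,l]}+\sum_{w\ne\emptyset}\big(\varrho^{-1}\|z^w-\bar z^w\|_{\tp/|w|;[k,l]}\big)^{\tp/|w|},
\]
omitting the sum if $\varrho=0$. This is superadditive, and $\omega(0,n)\le C_K$. The increments within $[k,l]$ satisfy the hypotheses of Lemma~\ref{lem:compose} with $\lambda=\omega(k,l)^{1/\tp}$, provided $\lambda\le1$.

We use the discrete sewing lemma, which is Young's argument of removing points one at a time. It states that if $A_{k,k+1}=0$ for all $k$ and $|A_{k,l}-A_{k,m}-A_{m,l}|\le b\,\omega(k,l)^\vartheta$ for all $k<m<l$, then $|A_{k,l}|\le cb\,\omega(k,l)^\vartheta$.

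Suppose first that $\omega(0,n)\le\lambda_1^{\tp}$ for a small constant $\lambda_1$. Put $R_{k,l}=y_l-E_{z_{k,l}}(y_k)$. For $k<m<l$ and $x=E_{z_{k,m}}(y_k)$,
\begin{equation}\label{eq:dR}
R_{k,l}-R_{k,m}-R_{m,l}=\sum_{w\ne\emptyset}z^w_{m,l}\big(f_w(x+R_{k,m})-f_w(x)\big)+\Gamma(z_{k,m},z_{m,l},y_k).
\end{equation}
Let $a$ be the least constant with $|R_{k,l}|\le a\,\omega(k,l)^\vartheta$ for all $k<l$. It is finite, because $\omega(k,l)=0$ implies $R_{k,l}=0$. By \eqref{eq:dR}, Lemma~\ref{lem:compose} and sewing, $a\le c(\lambda_1a+1)$. So $a\le c$ if $\lambda_1$ is small, and the same holds for $\bar R$. Applying this on $[k,l]$ with $\bar z=z$ proves (a).

Put $\Delta=\varrho+\max_k|y_k-\bar y_k|$, so that $|x-\bar x|\le c\Delta$. With $\beta_w=1\wedge(\gamma-|w|)$,
\[
|f_w(x+R)-f_w(x)-f_w(\bar x+\bar R)+f_w(\bar x)|\le c|R-\bar R|+c|R|^{\beta_w}|x-\bar x|,
\]
and $|w|+\gamma\beta_w\ge\gamma$. Let $a'$ be the least constant with $|R_{k,l}-\bar R_{k,l}|\le a'\omega(k,l)^\vartheta$. Subtract from \eqref{eq:dR} its analogue for $\bar y$. The last display, Lemma~\ref{lem:compose} and sewing give $a'\le c(\lambda_1a'+\Delta)$, so $a'\le c\Delta$. Hence $|y_l-\bar y_l|\le|y_0-\bar y_0|+c\lambda_1\Delta$ for all $l$. For small $\lambda_1$ this gives $\Delta\le2(|y_0-\bar y_0|+\varrho)$.

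In general, superadditivity lets us split $[0,n]$ into at most $C_K$ blocks, each of which has $\omega\le\lambda_1^{\tp}$ or is a single step. On the first kind we use the bound just proved. On a single step, $|y_{k+1}-\bar y_{k+1}|\le C_K(|y_k-\bar y_k|+\varrho)$. Iterating gives (b).
\end{proof}

Suppose that a sequence satisfies $x_{k+1}=E_{z_{k,k+1}}(x_k)+e_k$, and let $y$ be the orbit with $y_0=x_0$. Comparing the orbits restarted from $x_k$ and from $x_{k+1}$ by (b), and summing over $k$, we get
\begin{equation}\label{eq:perturbed}
\max_k|x_k-y_k|\le C_K\sum_k|e_k| .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:det}}
\emph{Uniqueness and \eqref{eq:det-lip}.} Extend a solution $Y$ to $\T$ by its one-sided limits and by $Y_{t^\circ}=E_{\bX_{t-,t}}(Y_{t-})$. By \eqref{eq:three} and \eqref{eq:jumps}, its restriction to $\hat\cP$ is a perturbed orbit with total perturbation $e(\cP)$. So \eqref{eq:perturbed} gives
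\begin{equation}\label{eq:Y-orbit}
\max_{\hat\cP}|Y-y^\cP|\le C_K\,e(\cP).
\end{equation}
Thus $Y_t=\lim_\cP y^\cP_t$ for every $t$, which proves uniqueness and consistency in $T$. Passing to the limit in Lemma~\ref{lem:orbit}(b) gives \eqref{eq:det-lip}.

\emph{Existence and \eqref{eq:det-rate}.} By \eqref{eq:interp},
\begin{equation}\label{eq:small}
\sum_{[s,t]\in\cP}\|\bZ\|^{\tp}_{\tp;[s+,t-]}\le K^p\osc(\cP)^{\tp-p}.
\end{equation}
Suppose that the right side is at most $\lambda_0^{\tp}$, and let $\cP'$ refine $\cP$. The restriction of $y^{\cP'}$ to $\hat\cP$ is a perturbed orbit. By Lemma~\ref{lem:orbit}(a) and \eqref{eq:small}, its total perturbation is at most $C_K\osc(\cP)^{\tp-p}$. By \eqref{eq:perturbed}, the limit $Y_t=\lim_\cP y^\cP_t$ therefore exists for every $t\in\T\cap[0,T]$. It satisfies \eqref{eq:jumps}, and Lemma~\ref{lem:orbit}(a) gives
\begin{equation}\label{eq:davie}
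|Y_t-E_{\bZ_{s,t}}(Y_s)|\le c\|\bZ\|^\gamma_{\tp;[s,t]}\qquad\text{for $s\le t$ in $\T$ with }\|\bZ\|_{\tp;[s,t]}\le\lambda_0 .
\end{equation}
By \eqref{eq:interp}, $\|\bZ\|_{\tp;[t+,u]}\to0$ as $u\downarrow t$ and $\|\bZ\|_{\tp;[u,t-]}\to0$ as $u\uparrow t$. So \eqref{eq:davie} shows that $Y$ is regulated and that $Y_{t\pm}$ are its one-sided limits. Finally, \eqref{eq:davie} and \eqref{eq:small} give $e(\cP)\le C_K\osc(\cP)^{\tp-p}$. Hence $Y$ is a solution, and \eqref{eq:det-rate} follows from \eqref{eq:Y-orbit}. \qed

\end{document}
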